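\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\DkS}{\textsc{D$k$S}}

\title{A Short Proof of Almost-Polynomial Ratio Hardness\\ for {\sc Densest $k$-Subgraph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\sc Densest $k$-Subgraph} problem asks for $k$ vertices of a graph that span as many edges as possible. Manurangsi proved that, under the Almost-Exponential Time Hypothesis, no polynomial-time algorithm can tell an $N$-vertex graph with a $k$-clique from one whose $k$-subgraphs all have density at most $2^{-(\log N)^{1-\varepsilon}}$, for any constant $\varepsilon > 0$. The core of that proof is a count of bicliques, obtained from a three-case analysis and a birthday-type inequality.

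We give a shorter proof of the same theorem. We cut the formula into blocks and let each vertex pick three literals from every block. The relevant count is then bounded by a product over the blocks. Each factor is an integer that can reach its upper bound only if its block is satisfied, and this one observation replaces the case analysis and the birthday inequality. The whole soundness proof takes less than a page.
\end{abstract}

\section{Introduction}

An instance of {\sc Densest $k$-Subgraph} (\DkS) consists of a graph $G$ on $N$ vertices and an integer $k \le N$. One seeks a set $S$ of $k$ vertices of maximum \emph{density} $|E(S)|/\binom{k}{2}$, where $E(S)$ is the set of edges inside $S$.

The study of approximation algorithms for \DkS{} began with Kortsarz and Peleg~\cite{KP93}. Their ratio was improved by Feige, Kortsarz and Peleg~\cite{FKP01}, and then to $O(N^{1/4+\varepsilon})$ by Bhaskara et al.~\cite{BCCFV10}. More is possible under \emph{perfect completeness}, that is, when $G$ is promised to contain a $k$-clique. In that case Feige and Seltser~\cite{FS97} find a $k$-subgraph of density $1-\varepsilon$ in quasi-polynomial time.

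Lower bounds came more slowly. Feige~\cite{Fei02} and Khot~\cite{Kho06} ruled out approximation schemes, assuming respectively that random 3SAT is hard to refute and that NP has no randomized subexponential algorithms. Larger ratios were ruled out by Raghavendra and Steurer~\cite{RS10} under a conjecture on small-set expansion, and by Alon et al.~\cite{AAMMW11} under average-case assumptions. Braverman et al.~\cite{BKRW17} used the Exponential Time Hypothesis (ETH)~\cite{IP01} to obtain a constant gap with perfect completeness. Very recently, Rashkovits~\cite{Ras26} derived NP-hardness of some constant ratio from intermediate results in OpenAI's work on sparsest cut.

An almost-polynomial gap was first obtained by Manurangsi, originally under ETH. After ETH was refuted~\cite{Ope26}, the result was restated~\cite{Man26} under the weaker \emph{Almost-Exponential Time Hypothesis} (Almost-ETH), which says that 3SAT on $n$ variables has no $O(2^{n^{1-\gamma}})$-time algorithm for any constant $\gamma>0$. Later work has built on this reduction. Chalermsook et al.~\cite{CCK17} subsample its graph to prove parameterized lower bounds, and the MIT Hardness Group~\cite{MIT26} carries the theorem over to an equivalent hypothesis of Stearns and Hunt. See also Popa~\cite{Pop26} on the soundness of related graphs. We know of no earlier proof of the theorem that avoids the original soundness analysis.

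\subsection{Our Results}

We give a new proof of the main theorem of~\cite{Man26}, with the same hypothesis and the same conclusion.

\begin{theorem}[Manurangsi~\cite{Man26}] \label{thm:main}
Assume Almost-ETH and fix $\varepsilon \in (0,1)$. There is no polynomial-time algorithm that takes a graph $G$ on $N$ vertices and an integer $k \le N$ and tells the following cases apart:
\begin{itemize}
\item $G$ contains a $k$-clique.
\item All $k$-subgraphs of $G$ have density at most $2^{-(\log N)^{1-\varepsilon}}$.
\end{itemize}
\end{theorem}

Like~\cite{Man26}, we start from the Sparsification Lemma and Dinur's PCP Theorem. We use no other outside result.

{\bf Comparison to the Previous Proof.} In~\cite{Man26}, a vertex assigns values to an arbitrary set of variables of a fixed size. Soundness is proved by counting copies of $K_{t,t}$ and comparing the count with a lower bound of Alon~\cite{Alo02}. To bound the count from above, the variables are sorted into three classes, and three cases are treated according to the sizes of the classes. Two of the cases need a birthday-type inequality, which is proved by extracting a matching and appealing to negative correlation. The argument also needs each variable to occur in a bounded number of clauses.

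We change the graph so that these steps become unnecessary. The formula is cut into blocks on $w$ variables each, and a vertex picks an ordered triple of literals from every block. The quantity to be bounded is then at most a product with one factor per block. Each factor is an integer that is at most $w^6$, and equality forces the block to be satisfied. So each falsified block loses a factor $1 - w^{-6}$. This crude estimate suffices, because Theorem~\ref{thm:main} tolerates any loss that is polynomial in $w$. The price is a weaker intermediate bound. For a gap formula with $m$ clauses and a graph of size $2^{\tilde O(m/w)}$, we get density $2^{-\Omega(m/w^{14})}$ where~\cite{Man26} gets $2^{-\Omega(m/w^{4})}$. This makes no difference to Theorem~\ref{thm:main}.

{\bf Sources of the Ideas.} The overall plan is Manurangsi's. From~\cite{Man26} we also take the union bound over the set of literals used by $t$ vertices, and the use of the AM--GM inequality on the two sides of a biclique. Our graph is of the FGLSS type~\cite{FGLSS96}, and a footnote in~\cite{Man26} mentions that the original analysis can be adapted to a graph of that type. Grouping clauses into blocks is a standard device in subexponential reductions (see e.g.~\cite{CHKX06}). The sampling argument by which we pass from bicliques to density goes back to Alon and Frankl~\cite{AF85}, and we follow the form given to it by Hunter, Milojevi\'c, Sudakov and Tomon~\cite[Section~2]{HMST24}. What is new is the choice of graph and the resulting proof of the key estimate, Lemma~\ref{lem:product}.

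\section{Preliminaries and Notations}

Logarithms are to base $2$, graphs are simple, and algorithms are deterministic. A \emph{literal} is a variable or a negated variable, and $\neg\lambda$ is the negation of the literal $\lambda$. A 3SAT formula is a conjunction of clauses, each a disjunction of one, two or three literals.

\subsection{Almost-Exponential Time Hypothesis}

\begin{hypothesis}[Almost-ETH~\cite{Man26}]
There is no constant $\gamma > 0$ for which 3SAT on $n$ variables can be decided in time $O(2^{n^{1-\gamma}})$.
\end{hypothesis}

We need the hypothesis in terms of the number of clauses. The following form is known~\cite{Man26,MIT26}, and Appendix~\ref{app:clauses} repeats its short derivation from the Sparsification Lemma.

\begin{lemma} \label{lem:clauses}
Under Almost-ETH, there is no constant $\gamma > 0$ for which 3SAT with $m$ clauses can be decided in time $O(2^{m^{1-\gamma}})$.
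\end{lemma}

\subsection{Nearly-Linear Size PCPs}

\begin{theorem}[Dinur~\cite{Din07}] \label{thm:pcp}
There are a constant $\eta_0 \in (0,1)$ and a polynomial-time algorithm that maps each 3SAT formula $\varphi$ with $m_0$ clauses to a 3SAT formula $\phi$ with $m \le m_0 (\log m_0)^{O(1)}$ clauses, such that
\begin{itemize}
\item \emph{(Completeness)} if $\varphi$ is satisfiable, then so is $\phi$;
\item \emph{(Soundness)} otherwise, every assignment falsifies at least $\eta_0 m$ clauses of $\phi$.
\end{itemize}
\end{theorem}

\section{The Reduction and Proof of the Main Theorem}

Let $\phi = \phi_1 \wedge \dots \wedge \phi_\ell$, where each \emph{block} $\phi_j$ is a 3SAT formula over a set $X_j$ of exactly $w \ge 2$ variables. The sets $X_j$ may overlap arbitrarily, and $\phi_j$ need not use all of $X_j$. Let $\Lambda_j$ be the set of the $2w$ literals over $X_j$, and let $\Lambda = \bigcup_j \Lambda_j$, so that $|\Lambda| \le 2w\ell$.

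We read a list of literals as the claim that all of them are true. The list is \emph{valid} unless it contains a literal together with its negation, or the negations of all the literals of some clause of $\phi$. Any sublist of a valid list is valid. Define a graph $G_\phi$ as follows.
\begin{itemize}
\item The vertices are the valid lists in $\Lambda_1^3 \times \dots \times \Lambda_\ell^3$. Thus a vertex picks an ordered triple of literals from each block, with repetitions allowed.
\item Two vertices are \emph{compatible} if no literal of one is the negation of a literal of the other. The edges are the pairs of distinct compatible vertices.
\end{itemize}

Set $k = w^{3\ell}$. A satisfying assignment of $\phi$ makes exactly $w$ literals of each $\Lambda_j$ true. The $k$ lists made of true literals are valid and pairwise compatible, so they form a $k$-clique. The next theorem gives the soundness of the reduction.

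\begin{theorem} \label{thm:sound}
Let $\eta \in (0,1]$, and suppose that every assignment falsifies at least $\eta\ell$ of the blocks. Then every $k$-subgraph of $G_\phi$ has density at most $2^{\,1 - \eta^2 \ell/(10 w^{13})}$.
\end{theorem}

Theorem~\ref{thm:main} follows by a choice of parameters, which we make in Subsection~\ref{subsec:main}. To prove Theorem~\ref{thm:sound}, define for each $A \subseteq \Lambda$
\[
V(A) = \{\text{vertices whose literals all lie in } A\}
\qquad\text{and}\qquad
A^* = \{\lambda \in \Lambda : \neg\lambda \notin A\}.
\]
Every vertex of $V(A)$ is compatible with every vertex of $V(A^*)$. The key estimate says that these two sets cannot both be large.

\begin{lemma} \label{lem:product}
Under the hypothesis of Theorem~\ref{thm:sound}, put $s = \eta\ell/(2w^6)$. Then every $A \subseteq \Lambda$ satisfies $|V(A)| \cdot |V(A^*)| \le (2^{-s}k)^2$.
\end{lemma}

We first deduce the theorem from the lemma.

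\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $S$ be a set of $k$ vertices with density $\alpha$. Put $t = \lfloor 5w^7/\eta \rfloor$, so that $t - 1 \ge 4w^7/\eta$ and hence $s(t-1) \ge 2w\ell$. Draw $v, u_1, \dots, u_t$ from $S$ independently and uniformly, and let $U$ be the set of literals occurring in $u_1, \dots, u_t$. Then $v$ is compatible with all of $u_1, \dots, u_t$ exactly when $v \in V(U^*)$. We bound the probability of this event from both sides.

Let $d(v)$ be the fraction of $S$ that is compatible with $v$. Each vertex is compatible with itself, so $\mathbb{E}[d(v)] \ge \alpha$. By convexity,
\[
\Pr[v \in V(U^*)] = \mathbb{E}[d(v)^t] \ge \alpha^t.
\]

Call $A \subseteq \Lambda$ \emph{small} if $|V(A)| \le 2^{-s}k$. The event $U = A$ requires $u_1, \dots, u_t \in V(A)$, so for a small $A$ it has probability at most $2^{-st}$. There are at most $2^{2w\ell}$ sets $A$, so $U$ is small with probability at most $2^{2w\ell - st} \le 2^{-s}$. If $U$ is not small, then $U^*$ is small by Lemma~\ref{lem:product}. In that case $v$, being independent of $U$, falls in $V(U^*)$ with probability at most $2^{-s}$. Therefore
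\[
\alpha^t \le \Pr[v \in V(U^*)] \le 2 \cdot 2^{-s}.
\]
This gives $\alpha \le 2^{1 - s/t}$, and $s/t \ge \eta^2\ell/(10w^{13})$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $\sigma$ be the assignment that makes a variable $x$ true exactly when the positive literal $x$ lies in $A$. Write $A_j = A \cap \Lambda_j$ and $A_j^* = A^* \cap \Lambda_j$, and define the integer
\[
p_j = (\text{number of valid triples in } A_j^3) \cdot |A_j^*|^3 .
\]
A vertex consists of one valid triple per block, so $|V(A)| \cdot |V(A^*)| \le \prod_j p_j$. Negation maps $A_j^*$ bijectively onto $\Lambda_j \setminus A_j$, so $|A_j| + |A_j^*| = 2w$. By the AM--GM inequality,
\[
p_j \le |A_j|^3 \, |A_j^*|^3 \le w^6 .
\]

Suppose that $p_j = w^6$. Then $|A_j| = w$ and every triple in $A_j^3$ is valid. In particular $A_j$ contains no literal together with its negation. Having size $w$, it contains exactly one literal of each variable of $X_j$, so it is the set of literals in $\Lambda_j$ that $\sigma$ makes true. If $\sigma$ falsified a clause of $\phi_j$, the negations of that clause's literals, repeated if necessary, would form an invalid triple in $A_j^3$. Hence $\sigma$ satisfies $\phi_j$.

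So $p_j \le w^6 - 1$ for each block that $\sigma$ falsifies, and there are at least $\eta\ell$ such blocks. Thus
\[
|V(A)| \cdot |V(A^*)| \le (1 - w^{-6})^{\eta\ell} \, w^{6\ell} \le 2^{-\eta\ell/w^6} k^2 = (2^{-s}k)^2. \qedhere
\]
\end{proof}

\subsection{Proof of the Inapproximability Result} \label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a polynomial-time algorithm $\mathcal{D}$ tells the two cases apart, and fix a rational $\gamma$ with $0 < \gamma < \varepsilon/14$. We use $\mathcal{D}$ to decide a 3SAT formula $\varphi$ with $m_0$ clauses.

Apply Theorem~\ref{thm:pcp} to get a formula $\phi$ with $m$ clauses. We may assume that $m$ exceeds any fixed constant, since otherwise we can decide $\phi$ by brute force. Let $b = \lceil m^\gamma \rceil$, and split the clauses of $\phi$ into $\ell = \lceil m/b \rceil$ blocks of at most $b$ clauses each. Pad the variable set of each block with fresh variables to size exactly $w = 3b$. Then $w = \Theta(m^\gamma)$ and $\ell = \Theta(m^{1-\gamma})$, and the number $N$ of vertices of $G_\phi$ satisfies
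\[
N \le (2w)^{3\ell} = 2^{O(m^{1-\gamma}\log m)} \le 2^m .
\]
Construct $G_\phi$ by enumeration and put $k = w^{3\ell}$. If $N < k$, reject. Otherwise run $\mathcal{D}$ on $(G_\phi, k)$, and accept exactly when it reports a $k$-clique.

If $\varphi$ is satisfiable, then $G_\phi$ has a $k$-clique and we accept. If not, every assignment falsifies at least $\eta_0 m$ clauses of $\phi$, and hence at least $\eta_0 m/b \ge \eta_0\ell/2$ blocks. Apply Theorem~\ref{thm:sound} with $\eta = \eta_0/2$. Since $\ell/w^{13} = \Theta(m^{1-14\gamma})$ and $14\gamma < \varepsilon$, every $k$-subgraph has density at most
\[
2^{\,1 - \Omega(m^{1-14\gamma})} \le 2^{-m^{1-\varepsilon}} \le 2^{-(\log N)^{1-\varepsilon}},
\]
and we reject.

The total time is $m_0^{O(1)} + 2^{O(m^{1-\gamma}\log m)}$. As $m \le m_0(\log m_0)^{O(1)}$, this is $O(2^{m_0^{1-\gamma/2}})$, which contradicts Lemma~\ref{lem:clauses}.
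\end{proof}

\section{Conclusion and Open Questions}

Once the graph is built block by block, the almost-polynomial hardness of \DkS{} follows from the equality case of the AM--GM inequality, convexity, and a union bound. The proof also asks little of the PCP. It needs no bound on the number of occurrences of a variable. The calculation in Subsection~\ref{subsec:main} goes through even with $m = m_0^{1+o(1)}$ clauses and a gap of only $\eta_0 = m^{-o(1)}$.

We leave two questions. First, is there a reduction from 3SAT of comparable simplicity that uses no PCP at all? Second, the question from~\cite{Man26} of ruling out a fixed polynomial ratio is untouched by our argument. As observed there, such a result would have to give up perfect completeness, because of the algorithm of Feige and Seltser.

\begin{thebibliography}{AAMMW11}
\small

\bibitem[AAMMW11]{AAMMW11} N.~Alon, S.~Arora, R.~Manokaran, D.~Moshkovitz and O.~Weinstein. Inapproximability of densest $\kappa$-subgraph from average case hardness. Manuscript, 2011.

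\bibitem[AF85]{AF85} N.~Alon and P.~Frankl. The maximum number of disjoint pairs in a family of subsets. \emph{Graphs and Combinatorics}, 1:13--21, 1985.

\bibitem[Alo02]{Alo02} N.~Alon. Testing subgraphs in large graphs. \emph{Random Structures \& Algorithms}, 21:359--370, 2002.

\bibitem[BCCFV10]{BCCFV10} A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige and A.~Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. In \emph{STOC}, 2010.

\bibitem[BKRW17]{BKRW17} M.~Braverman, Y.~K. Ko, A.~Rubinstein and O.~Weinstein. ETH hardness for densest-$k$-subgraph with perfect completeness. In \emph{SODA}, 2017.

\bibitem[CCK$^+$17]{CCK17} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai and L.~Trevisan. From Gap-ETH to FPT-inapproximability: clique, dominating set, and more. In \emph{FOCS}, 2017. arXiv:1708.04218.

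\bibitem[CHKX06]{CHKX06} J.~Chen, X.~Huang, I.~A. Kanj and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.}, 72(8), 2006.

\bibitem[CIP06]{CIP06} C.~Calabro, R.~Impagliazzo and R.~Paturi. A duality between clause width and clause density for SAT. In \emph{CCC}, 2006.

\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem[Fei02]{Fei02} U.~Feige. Relations between average case complexity and approximation complexity. In \emph{STOC}, 2002.

\bibitem[FGLSS96]{FGLSS96} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2), 1996.

\bibitem[FKP01]{FKP01} U.~Feige, G.~Kortsarz and D.~Peleg. The dense $k$-subgraph problem. \emph{Algorithmica}, 29(3), 2001.

\bibitem[FS97]{FS97} U.~Feige and M.~Seltser. On the densest $k$-subgraph problem. Technical report, Weizmann Institute, 1997.

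\bibitem[HMST24]{HMST24} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon. Disjoint pairs in set systems and combinatorics of low rank matrices. arXiv:2411.13510, 2024.

\bibitem[IP01]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[Kho06]{Kho06} S.~Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[KP93]{KP93} G.~Kortsarz and D.~Peleg. On choosing a dense subgraph. In \emph{FOCS}, 1993.

\bibitem[Man26]{Man26} P.~Manurangsi. Almost-polynomial ratio Almost-ETH-hardness of approximating densest $k$-subgraph. arXiv:1611.05991v3, 2026. First posted in November 2016; the version under ETH appeared in \emph{STOC}, 2017.

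\bibitem[MIT26]{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem[Ope26]{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem[Pop26]{Pop26} A.~Popa. Entropy-weighted soundness for multi-answer birthday graphs. arXiv:2611.04457, 2026.

\bibitem[Ras26]{Ras26} S.~Rashkovits. Constant-factor hardness for densest $k$-subgraph from a weighted cut gap. arXiv:2612.14509, 2026.

\bibitem[RS10]{RS10} P.~Raghavendra and D.~Steurer. Graph expansion and the unique games conjecture. In \emph{STOC}, 2010.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:clauses}} \label{app:clauses}

We use the Sparsification Lemma of Impagliazzo, Paturi and Zane~\cite{IPZ01} with the quantitative bound of Calabro, Impagliazzo and Paturi~\cite[Section~6]{CIP06}. The form below, in which the sparsification parameter shrinks with $n$, is recorded in~\cite[Lemma~2.2]{MIT26}.

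\begin{lemma}[Sparsification Lemma] \label{lem:sparse}
There is a constant $C \ge 1$ such that the following holds for every fixed $\delta \in (0,1)$. A 3SAT formula on $n$ variables, without repeated clauses, can be rewritten in time $2^{O(n^{1-\delta})}$ as a disjunction of $2^{O(n^{1-\delta})}$ 3SAT formulas, each with $O(n^{1+C\delta})$ clauses.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:clauses}]
Suppose that formulas with $m$ clauses can be decided in time $O(2^{m^{1-\gamma}})$, where we may take $\gamma < 1$. Given a formula on $n$ variables, apply Lemma~\ref{lem:sparse} with a fixed rational $\delta \in (0, \gamma/C]$. Each resulting formula has $O(n^{1+\gamma})$ clauses, so it can be decided in time $2^{O(n^{1-\gamma^2})}$. Deciding all of them takes time $2^{O(n^{1-\delta} + n^{1-\gamma^2})}$, which contradicts Almost-ETH.
\end{proof}

\end{document}
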